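# Rank-based models with common noise: minimal hypotheses, the optimal rate, and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkolnikov and Yeung proved a law of large numbers for rank-based diffusions with rank-dependent common noise. They assume $C^1$ drift and common-noise coefficients and a continuous, non-degenerate idiosyncratic coefficient. We remove all regularity and non-degeneracy assumptions. We obtain the optimal rate $n^{-1/2}$, also in the degenerate case. We characterize the coefficients for which weak solutions of the limiting SPDE are unique. In the non-degenerate case we prove a central limit theorem.

## 1. Introduction

### 1.1 Setting

Fix $T>0$. We identify $f\in\mathbb R^n$ with the step function equal to $f_k$ on $((k-1)/n,k/n]$. The norm of $L^p(0,1)$ is $\|\cdot\|_p$, and $\pi_nf$ is the vector of cell averages of $f$.

Let $\mathcal W$ be the 1-Wasserstein distance on $\mathcal P_1(\mathbb R)$. It equals the $L^1$ distance between distribution functions (CDFs), and also between quantile functions. We equip $\mathcal X=C([0,T];\mathcal P_1(\mathbb R))$ with the metric $\mathcal W_T=\sup_{t\le T}\mathcal W$.

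Given $b^n,\gamma^n\in\mathbb R^n$ and $\sigma^n\in(0,\infty)^n$, the rank-based model is
$$dX^i_t=b^n_{r_i(t)}\,dt+\sigma^n_{r_i(t)}\,dB^i_t+\gamma^n_{r_i(t)}\,dW_t,\qquad i=1,\dots,n.\tag{1}$$
Here $r_i(t)$ is the rank of $X^i_t$, with ties broken by label, and $B^1,\dots,B^n,W$ are independent Brownian motions. Weak solutions exist [BP, SY]. The model of [SY] has the *sampled coefficients* $b^n_k=b(k/n)$, $\sigma^n_k=\sigma(k/n)$, $\gamma^n_k=\gamma(k/n)$.

By Lemma 2 below, the order statistics $Y^1\le\dots\le Y^n$ of (1) solve
$$Y^k_t=Y^k_0+b^n_kt+\sigma^n_k\beta^k_t+\gamma^n_kW_t+\ell^{k-1}_t-\ell^k_t.\tag{2}$$
Here $(\beta,W)$ is a standard Brownian motion independent of $Y_0$, and $\ell^0=\ell^n=0$. Each other $\ell^k$ starts at $0$, is continuous and nondecreasing, and increases only when $Y^k=Y^{k+1}$.

System (2) is well posed even if some $\sigma^n_k$ vanish, so we state our results for (2), with $\sigma^n\in[0,\infty)^n$. Let $\nu^n_t=\frac1n\sum_k\delta_{Y^k_t}$, with CDF $u^n(t,\cdot)$.

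The limiting data are only assumed to satisfy
$$\mu\in\mathcal P_1(\mathbb R),\qquad b\in L^1(0,1),\qquad \sigma,\gamma\in L^2(0,1),\qquad\sigma\ge0.\tag{H}$$
Put $a=\sigma^2+\gamma^2$ and
$$\mathfrak B(r)=\int_0^rb,\qquad A(r)=\frac12\int_0^ra,\qquad G(r)=\int_0^r\gamma .$$
The integrability in (H) is exactly what is needed for these integrals to exist. Define $\mathfrak B_n,A_n,G_n$ in the same way from $b^n,\sigma^n,\gamma^n$. The limiting Itô equation is
$$du=\big(-\mathfrak B(u)_x+A(u)_{xx}\big)dt-G(u)_x\,dW.\tag{3}$$
As in [SY], a *weak solution* is an adapted $\mathcal X$-valued process $\nu$, with $\nu_0=\mu$, whose CDFs $u(t,\cdot)$ satisfy (3) when tested against $C_c^\infty(\mathbb R)$.

### 1.2 Previous results

For rank-dependent common noise, the best result I know is that of Shkolnikov and Yeung [SY, Theorem 1.4]. They assume $b,\gamma\in C^1$, $\gamma>0$, and $\sigma$ continuous with $\min\sigma>0$. They prove convergence in law, without a rate, and pathwise uniqueness for (3). Their proof uses the pathwise entropy solutions of Gess and Souganidis [GS].

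Kolli and Sarantsev [KSa] treated common noise that does not depend on rank. Crowell's low-regularity theory [C] requires diffusion coefficients that are Hölder continuous in position and measure, which excludes (1).

More is known when $\gamma=0$.

* Jourdain and Reygner [JR] prove convergence, and uniqueness of weak solutions, for continuous $b,\sigma$ with $A$ strictly increasing.
* Kolli and Shkolnikov [KSh] prove the rate $n^{-1/2}$ and a central limit theorem. They assume $\sigma>0$, coefficients with locally Hölder derivatives, and i.i.d. initial positions with a bounded density and $2+\eta$ moments.
* Bencheikh and Jourdain [BJ] obtain strong and weak error rates for constant $\sigma$.

### 1.3 New results

Let $J(\mu)=\int\sqrt{F_\mu(1-F_\mu)}\,dx$, where $F_\mu$ is the CDF of $\mu$. This is finite if $\mu$ has a moment of order greater than $2$. For i.i.d. initial positions with law $\mu$, the Cauchy–Schwarz inequality gives $\mathbb E\mathcal W(\nu^n_0,\mu)\le J(\mu)/\sqrt n$.

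**Theorem 1 (law of large numbers and optimal rate).** For all data satisfying (H), there is a weak solution $\nu$ of (3) that is a non-anticipating functional of $W$ and has the following properties.

**(a)** Suppose $b^n\to b$ in $L^1$, $\sigma^n\to\sigma$ and $\gamma^n\to\gamma$ in $L^2$, and $\mathcal W(\nu^n_0,\mu)\to0$ in probability. Then $\mathcal W_T(\nu^n,\nu)\to0$ in probability. The convergence holds in mean if the initial convergence does.

**(b)** For two sets of data and the same $W$,
$$\mathbb E\mathcal W_T(\nu,\tilde\nu)\le\mathcal W(\mu,\tilde\mu)+T\|b-\tilde b\|_1+4\sqrt T\big(\|\sigma-\tilde\sigma\|_2+\|\gamma-\tilde\gamma\|_2\big).$$

**(c)** Suppose $b$ has bounded variation, $\sigma,\gamma\in H^1(0,1)$, and $J(\mu)<\infty$. With the sampled coefficients,
$$\mathbb E\mathcal W_T(\nu^n,\nu)\le\mathbb E\mathcal W(\nu^n_0,\mu)+\frac{C(1+J(\mu))}{\sqrt n},\qquad C=C(T,b,\sigma,\gamma).$$

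**(d)** In all cases, $\mathbb E\mathcal W(\nu^n_T,\nu_T)\ge\|\sigma^n\|_2\sqrt{2T/(\pi n)}$. Hence the rate in (c) is optimal whenever $\sigma\not\equiv0$.

Part (a) covers the sampled coefficients of all Riemann integrable $b,\sigma,\gamma$. No part requires $\sigma>0$. To stay within model (1) when $\sigma$ vanishes, one can take $\sigma^n_k=\sigma(k/n)+1/n$. By Lemma 1 this only changes the constant in (c).

Call an open subinterval of $(0,1)$ *flat* if, almost everywhere on it, $\sigma=0$ and $\gamma$ is constant.

**Theorem 2 (sharp uniqueness criterion).** Under (H), the following are equivalent.

1. $\mathfrak B$ is concave on every flat interval.
2. For every $\mu$, every weak solution of (3) equals the solution of Theorem 1 almost surely.
3. For every $\mu$, weak solutions of (3) are unique in law.

Theorems 1(a) and 2 contain the convergence and uniqueness assertions of [SY]. Uniqueness holds with no entropy condition even for $\sigma\equiv0$, provided $\gamma$ is not a.e. constant on any interval. When uniqueness fails, Theorem 1(b) identifies the solution selected by the particles: it is the limit, as $\varepsilon\downarrow0$, of the unique solutions with $\sigma+\varepsilon$ in place of $\sigma$.

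For the fluctuations, let $\kappa(x)=(1+x^2)^{-2}$ and $H=L^2(\mathbb R,\kappa\,dx)$. Set
$$V^n(t,x)=\sqrt n\int_{-\infty}^x(u^n-u)(t,y)\,dy,$$
$$\delta_n=\max_{k\le n}\big(|\mathfrak B_n-\mathfrak B|+|A_n-A|+|G_n-G|\big)(k/n).$$

**Theorem 3 (fluctuations).** Let $b,\sigma,\gamma$ be Borel functions on $[0,1]$, bounded by $M$, with $\sigma\ge c>0$.

**(a)** With $C=C(T,M,c)$,
$$\mathbb E\sup_{t\le T}\|V^n_t\|_H^2+n\,\mathbb E\int_0^T\|u^n_t-u_t\|_H^2\,dt\le C\big(\mathbb E\|V^n_0\|_H^2+\|\sigma^n\|_2^2+n\delta_n^2\big).$$

**(b)** Suppose also that $b,\sigma,\gamma$ are continuous, $\sigma^n\to\sigma$ in $L^2$, and $\sqrt n\,\delta_n\to0$. Suppose $V^n_0\Rightarrow V_0$ in $H$, with $\mathbb E\|V^n_0\|_H^2\to\mathbb E\|V_0\|_H^2<\infty$. Then
$$\big(W,V^n,\sqrt n(u^n-u)\big)\Rightarrow(W,V,V_x)\quad\text{in }C[0,T]\times C([0,T];H)\times L^2(0,T;H).$$
Here $V$ is the unique variational solution of
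$$dV=\Big(\tfrac12\big(a(u)V_x\big)_x-b(u)V_x\Big)dt-\gamma(u)V_x\,dW-\int_0^{u(t,x)}\sigma(\xi)\,\Xi(dt,d\xi),\tag{4}$$
where $\Xi$ is a white noise on $[0,T]\times(0,1)$ and $V_0,W,\Xi$ are independent. If $V_0$ is centered Gaussian, then $V$ is centered Gaussian conditionally on $W$.

The hypothesis on $V^n_0$ holds, with Gaussian $V_0$, for i.i.d. initial positions of finite variance. This is the central limit theorem in $H$, since $\operatorname{Var}(x-X)_+\le\operatorname{Var}X$.

Sampled coefficients of bounded variation have $\delta_n=O(1/n)$. For arbitrary bounded Borel coefficients, the choice
$$b^n=\pi_nb,\qquad\gamma^n=\pi_n\gamma,\qquad(\sigma^n)^2=\pi_na-(\pi_n\gamma)^2$$
has $\delta_n=0$ and $\sigma^n\to\sigma$ in $L^2$. So under ellipticity, the time-integrated rate $n^{-1/2}$ requires no regularity.

### 1.4 Method and credit

The main device is to compare the $n$-particle system with a *random subsample* of a much larger system, matching the noises by rank. This constructs the limit and gives the rate without using any regularity of the SPDE.

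Contractivity of the ordered system is used in [JR] and is related to Brenier's $L^2$ formulation of conservation laws [Br]. Ranks are compared with uniform order statistics in [KSh]. Section 5 combines Kruzhkov's doubling of variables [K] with a refinement of the energy computation in [SY, Section 2, Step 3]. Section 6 adapts the classical $H^{-1}$ estimate for porous medium equations.

## 2. The ordered system

We use Tanaka's theorem on normal reflection in convex domains [T], for the cone $\{y^1\le\dots\le y^n\}$. For every continuous path $w$ starting in the cone, there is a unique continuous cone-valued path $y$ of the form $y^k=w^k+\ell^{k-1}-\ell^k$, with $\ell$ as in (2). The map $w\mapsto y$ is continuous and non-anticipating. We call $y$ the *reflection* of $w$.

In particular, (2) is well posed. The law of $(\nu^n,W)$ depends only on the coefficients and the law of $Y_0$.

**Lemma 1.** Let $Y$ be the reflection of $w$, where $dw^k=p_k\,dt+s_k\,d\beta^k+g_k\,dW$ with bounded progressive coefficients. Define $\tilde Y$ likewise, with the same Brownian motions. Put
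$$D^2=\mathbb E\int_0^T\big(\|s-\tilde s\|_2^2+\|g-\tilde g\|_2^2\big)dt.$$
Then
$$\mathbb E\sup_{t\le T}\|Y_t-\tilde Y_t\|_1\le\mathbb E\|Y_0-\tilde Y_0\|_1+\mathbb E\int_0^T\|p-\tilde p\|_1\,dt+4D.$$
If the coefficients coincide, then $\sup_t\|Y_t-\tilde Y_t\|_1\le\|Y_0-\tilde Y_0\|_1$ almost surely.

*Proof.* Let $Z=Y-\tilde Y$ and $\phi(z)=\sqrt{\lambda^2+z^2}$. Then $|z|\le\phi(z)\le|z|+\lambda$, $|\phi'|\le1$ and $0\le\phi''\le1/\lambda$.

Apply Itô's formula to $\frac1n\sum_k\phi(Z^k)$. The contribution of $\ell$ is
$$\frac1n\sum_k\big(\phi'(Z^{k+1})-\phi'(Z^k)\big)\,d\ell^k.$$
This is nonpositive, because $Z^{k+1}-Z^k=\tilde Y^k-\tilde Y^{k+1}\le0$ on the support of $d\ell^k$. By symmetry, the contribution of $\tilde\ell$ is also nonpositive.

The drift term is at most $\int\|p-\tilde p\|_1dt$. The Itô correction has mean at most $D^2/(2\lambda)$. The martingale has expected quadratic variation at most $D^2$, so its supremum has mean at most $2D$. Take $\lambda=D$, or let $\lambda\downarrow0$ if $D=0$.

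If the coefficients coincide, only the reflection terms remain, and we let $\lambda\downarrow0$. ∎

**Lemma 2.** Let $dX^i=p^i\,dt+s^i\,dB^i+g^i\,dW$ for $i\le n$, with bounded progressive coefficients and $s^i>0$. Let $i(k,t)$ be the label of rank $k$ at time $t$, and put
$$\beta^k=\sum_i\int 1_{\{i(k,t)=i\}}\,dB^i_t.$$
Then $(\beta,W)$ is a standard Brownian motion. The order statistics $Y$ of $X$ are the reflection of the process $w$ given by $w_0=Y_0$ and
$$dw^k=p^{i(k,t)}dt+s^{i(k,t)}d\beta^k+g^{i(k,t)}dW.$$

*Proof.* The first claim is Lévy's characterization. For $i\ne j$ we have $d\langle X^i-X^j\rangle\ge(s^i)^2dt$. By the occupation time formula, ties occur only on a Lebesgue-null set of times.

The function $S_k(x)=\min_{|I|=k}\sum_{i\in I}x_i$ is concave and Lipschitz. It is linear near every point whose $k$-th and $(k+1)$-st order statistics differ. Mollify $S_k$ with a compactly supported kernel and apply Itô's formula.

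The first-order terms converge to $\sum_{j\le k}(w^j_t-w^j_0)$, uniformly in probability, by dominated convergence. Hence the second-order terms converge too, and
$$S_k(X_t)=\sum_{j\le k}w^j_t-\ell^k_t.$$
The process $\ell^k$ is continuous, and it is nondecreasing by concavity. On a compact time interval where $Y^k<Y^{k+1}$, the mollified Hessians eventually vanish along the path, so $\ell^k$ is constant there. Finally $\ell^n=0$ and $Y^k=S_k(X)-S_{k-1}(X)$. ∎

## 3. Two sampling estimates

**Lemma 3.** Let $X^1,\dots,X^N$ be as in Lemma 2, with coefficients bounded by $M$ and i.i.d. initial positions of law $\mu$. Let $N\ge n^2$, and let $I$ be an independent, uniformly chosen $n$-subset of the labels. The empirical measure flows $\nu^I$ and $\nu^{\rm all}$ of the subsample and of the whole system satisfy
$$\mathbb E\mathcal W_T(\nu^I,\nu^{\rm all})\le C(M,T)\,\frac{1+J(\mu)}{\sqrt n}.$$

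*Proof.* At time $0$ the expected distance is at most $2J(\mu)/\sqrt n$. Put
$$h^i_t=1_{\{X^i_t\le\cdot\}}-1_{\{X^i_0\le\cdot\}},\qquad\bar h_t=\frac1N\sum_ih^i_t.$$
It remains to bound $\mathbb E\sup_t\|\frac1n\sum_{i\in I}h^i_t-\bar h_t\|_{L^1(\mathbb R)}$.

Independent uniform labels $\iota_1,\dots,\iota_n$ are distinct with probability at least $1/2$, and conditionally on that event they form a uniform subset. At the cost of a factor $2$, we may therefore replace $I$ by these labels.

Write $|\cdot|_j$ for the norm of $L^2(j,j+1)$, so that $\|\cdot\|_{L^1(\mathbb R)}\le\sum_{j\in\mathbb Z}|\cdot|_j$. Let $R_i$ be the $\frac13$-Hölder seminorm of $X^i$ on $[0,T]$. By the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion, $\mathbb E[R_i^5\mid X_0]\le C$. With $R_{ij}=R_i1_{\{X^i\text{ visits }[j,j+1]\}}$, we have
$$|h^i_t-h^i_s|_j^2\le R_{ij}|t-s|^{1/3}.$$

Let $Z_t=n^{-1/2}\sum_l\epsilon_lh^{\iota_l}_t$, where the $\epsilon_l$ are independent random signs. Khintchine's inequality in Hilbert space gives
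$$\mathbb E_\epsilon|Z_t-Z_s|_j^{12}\le C\Big(\frac1n\sum_lR_{\iota_lj}\Big)^6|t-s|^2.$$
Since $Z_0=0$, Kolmogorov's criterion yields
$$\mathbb E_\epsilon\sup_t|Z_t|_j\le C\Big(\frac1n\sum_lR_{\iota_lj}\Big)^{1/2}.$$
Given the paths, the $h^{\iota_l}$ are i.i.d. with mean $\bar h$. Symmetrization and Jensen's inequality therefore give
$$\mathbb E\sup_t\Big|\frac1n\sum_lh^{\iota_l}_t-\bar h_t\Big|_j\le\frac C{\sqrt n}\max_i(\mathbb ER_{ij})^{1/2}.$$

Let $p_m=\mu([m,m+1))$. If $X^i_0\in[m,m+1)$, a visit to $[j,j+1]$ forces $T^{1/3}R_i\ge|j-m|-1$. Thus
$$\mathbb ER_{ij}\le C\sum_mp_m(1+|j-m|)^{-4}.$$
Taking square roots and summing over $j$ gives the bound $Cn^{-1/2}\sum_m\sqrt{p_m}$.

By translation we may assume that $0$ is a median of $\mu$. Then $p_m\le2F_\mu(1-F_\mu)$ on $(m-1,m)$ if $m\ge1$, and on $(m+1,m+2)$ if $m\le-2$. Hence $\sum_m\sqrt{p_m}\le2+\sqrt2\,J(\mu)$. ∎

Let $U_{(1)}<\dots<U_{(n)}$ be the order statistics of $n$ independent uniform variables on $(0,1)$. Write $f(\mathbf U)=(f(U_{(k)}))_{k\le n}$, and note that $\mathbb E\|f(\mathbf U)\|_p^p=\|f\|_p^p$. For $f^n\in\mathbb R^n$ and $p\in\{1,2\}$, put
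$$D_p(f^n,f)=\big(\mathbb E\|f^n-f(\mathbf U)\|_p^p\big)^{1/p}.$$

**Lemma 4.** If $f^n_k=f(k/n)$, then
$$D_1(f^n,f)\le\frac{3\operatorname{TV}(f)}{\sqrt n},\qquad D_2(f^n,f)\le\frac{\sqrt3\,\|f'\|_2}{\sqrt n},$$
for $f$ of bounded variation and for $f\in H^1$, respectively. For arbitrary vectors with $f^n\to f$ in $L^p$, we have $D_p(f^n,f)\to0$.

*Proof.* Let $K=\max_k|U_{(k)}-k/n|$. The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [M] gives $\mathbb P(K>r)\le2e^{-2nr^2}$, so $\mathbb EK^2\le1/n$.

Any point belongs to at most $2nK+1$ of the closed intervals with endpoints $k/n$ and $U_{(k)}$. Each of these intervals has length at most $K$. Therefore
$$\|f^n-f(\mathbf U)\|_1\le(2K+\tfrac1n)\operatorname{TV}(f),\qquad\|f^n-f(\mathbf U)\|_2^2\le K(2K+\tfrac1n)\|f'\|_2^2.$$
Taking expectations gives the two bounds.

For the last claim, take a Lipschitz $g$ close to $f$ in $L^p$, put $g^n_k=g(k/n)$, and use
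$$D_p(f^n,f)\le\|f^n-g^n\|_p+D_p(g^n,g)+\|g-f\|_p.\qquad∎$$

## 4. Proof of Theorem 1

### Step 1: subsampling

Call the data *bounded* if $b,\sigma,\gamma$ are bounded and $J(\mu)<\infty$. We assume this in Steps 1 and 2.

The *reference system* of size $N$ is (1) with i.i.d. initial positions of law $\mu$ and coefficients
$$\bar b^N=\pi_Nb,\qquad\bar\sigma^N=\pi_N\sigma+1/N,\qquad\bar\gamma^N=\pi_N\gamma.$$
Let $\bar\nu^N$ be its empirical measure flow. Fix $n$ and arbitrary vectors $b^n,\sigma^n,\gamma^n$, and put
$$e_n=\frac{C(1+J(\mu))}{\sqrt n}+TD_1(b^n,b)+4\sqrt T\big(D_2(\sigma^n,\sigma)+D_2(\gamma^n,\gamma)\big).$$
Here $C$ is the constant of Lemma 3 for the reference systems.

For large $N$, choose two disjoint $n$-subsets $I,I'$ of the labels, uniformly and independently of everything else. Add them to the initial $\sigma$-field.

Let $m_1(t)<\dots<m_n(t)$ be the ranks, in the full system, of the particles in $I$. Apply Lemma 2 to these $n$ particles. Their order statistics are the reflection of a process with coefficients $\bar b^N_{m_k(t)}$, $\bar\sigma^N_{m_k(t)}$, $\bar\gamma^N_{m_k(t)}$, driven by $W$ and by Brownian motions $\beta^1,\dots,\beta^n$. Let $Y$ solve (2) with these same Brownian motions and the same initial vector. Let $\nu^n$ be its empirical measure flow.

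Since $I$ is independent of the full system, $\{m_k(t)\}$ is a uniform $n$-subset of $\{1,\dots,N\}$ at each fixed $t$. Its law is that of $\{\lceil NU_{(k)}\rceil\}$ conditioned on these integers being distinct. That event has probability $q_N$, and $q_N\to1$ as $N\to\infty$. So for each coefficient $f$ and every $t$,
$$\Big(\mathbb E\big\|f^n-(\bar f^N_{m_k(t)})_k\big\|_p^p\Big)^{1/p}\le q_N^{-1/p}\big(D_p(f^n,f)+\|f-\bar f^N\|_p\big).$$
Lemmas 1 and 3 now give
$$\mathbb E\mathcal W_T(\nu^n,\bar\nu^N)\le e_n+o(1)\qquad(N\to\infty).\tag{5}$$

The same construction with $I'$ gives $\beta'$, $Y'$ and a flow $\nu'^{\,n}$ that also satisfies (5). By Lévy's characterization, $(\beta,\beta',W)$ is a standard Brownian motion, independent of the initial $\sigma$-field. Hence $(Y_0,\beta)$, $(Y'_0,\beta')$ and $W$ are independent. It follows that $\nu^n$ and $\nu'^{\,n}$ are conditionally i.i.d. given $W$. Their conditional law $P^n(W)$ does not depend on $N$.

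### Step 2: the limit for bounded data

Let $\bar P^N(W)$ be the conditional law of $\bar\nu^N$ given $W$. By Lemma 2, it is also the conditional law for system (2) with the reference coefficients.

For kernels $P,P'$, let $\mathbb D(P,P')$ be the expected 1-Wasserstein distance over $(\mathcal X,\mathcal W_T)$ between $P(W)$ and $P'(W)$. This is the metric of the complete space $L^1(\text{Wiener measure};\mathcal P_1(\mathcal X))$. Our kernels belong to this space by Lemma 1 with $\tilde Y=0$. Step 1 gives
$$\limsup_{N\to\infty}\mathbb D(P^n,\bar P^N)\le e_n,\qquad\mathbb E\iint\mathcal W_T\,dP^n\,dP^n\le2e_n.\tag{6}$$

First take the reference coefficients for the $n$-system, so that $P^n=\bar P^n$. Then $e_n\to0$ by Lemma 4, and $\mathbb D(\bar P^n,\bar P^m)\le e_n+e_m$. Thus $\bar P^n$ converges to a kernel $P$.

The second quantity in (6) is $2$-Lipschitz for $\mathbb D$, so it vanishes for $P$. Hence $P(W)=\delta_{\nu(W)}$ for a measurable $\mathcal X$-valued functional $\nu$.

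Now return to arbitrary $b^n,\sigma^n,\gamma^n$. For i.i.d. initial positions, (6) gives $\mathbb E\mathcal W_T(\nu^n,\nu)=\mathbb D(P^n,P)\le e_n$. For arbitrary initial positions, Lemma 1 then yields
$$\mathbb E\mathcal W_T(\nu^n,\nu)\le\mathbb E\mathcal W(\nu^n_0,\mu)+J(\mu)/\sqrt n+e_n.\tag{7}$$
Together with Lemma 4, this proves (c).

### Step 3: general data

The *averaged system* is (2) with coefficients $\pi_nb,\pi_n\sigma,\pi_n\gamma$ and $Y_0=\pi_nQ_\mu$, where $Q_\mu$ is the quantile function of $\mu$. For bounded data it converges to $\nu$ in mean, by (7) and Lemma 4.

Apply Lemma 1 to two averaged systems and let $n\to\infty$. This proves (b) for bounded data. Bounded data are dense among the data satisfying (H), so the map from data to $\nu$ extends by continuity, and (b) persists.

To prove (a), first suppose $\mathbb E\mathcal W(\nu^n_0,\mu)\to0$. Choose bounded data for which the right side of (b) is at most $\varepsilon$. Use Lemma 1 to compare the given system with the averaged system for these data. The triangle inequality gives $\limsup_n\mathbb E\mathcal W_T(\nu^n,\nu)\le2\varepsilon$.

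If the initial convergence holds only in probability, first replace $Y_0$ by $\pi_nQ_\mu$, using the pathwise part of Lemma 1.

### Step 4: the equation

Realize the averaged systems on one space, with a common $W$. For bounded Lipschitz $F$,
$$F(\nu_t)=\lim_n\mathbb E[F(\nu^n_t)\mid W]\quad\text{in }L^1.$$
The right side depends only on $W|_{[0,t]}$. So $\nu$ is non-anticipating, and clearly $\nu_0=\mu$.

For any system (2), put
$$v^n(t,x)=\int_{-\infty}^xu^n(t,y)\,dy=\frac1n\sum_k(x-Y^k_t)_+.$$
Let $\langle\cdot,\cdot\rangle$ be the pairing in $L^2(\mathbb R,dx)$. For $f\in C_c^\infty$, the function $h(y)=\int(x-y)_+f(x)\,dx$ satisfies
$$h'(y)=-\langle1_{\{y\le\cdot\}},f\rangle,\qquad h''(y)=-\langle1_{\{y\le\cdot\}},f'\rangle.$$
Apply Itô's formula to $\frac1n\sum_kh(Y^k)$. The reflection terms cancel, since $Y^k=Y^{k+1}$ on the support of $d\ell^k$. Also, $Y^k\le x$ if and only if $u^n(x)\ge k/n$. We obtain
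$$\begin{aligned}d\langle v^n,f\rangle={}&-\big(\langle\mathfrak B_n(u^n),f\rangle+\langle A_n(u^n),f'\rangle\big)dt-\langle G_n(u^n),f\rangle\,dW\\&-\frac1n\sum_k\sigma^n_k\langle1_{\{u^n\ge k/n\}},f\rangle\,d\beta^k.\end{aligned}\tag{8}$$

For the averaged systems, $\mathfrak B_n,A_n,G_n$ converge uniformly to the continuous functions $\mathfrak B,A,G$. The last martingale has variance $O(1/n)$. Along a subsequence, $\mathcal W_T(\nu^n,\nu)\to0$ almost surely. Bounded convergence and the Itô isometry show that $v(t,x)=\int_{-\infty}^xu(t,y)\,dy$ satisfies
$$d\langle v,f\rangle=-\big(\langle\mathfrak B(u),f\rangle+\langle A(u),f'\rangle\big)dt-\langle G(u),f\rangle\,dW.\tag{9}$$
Replacing $f$ by $-f'$ gives (3).

### Step 5: the lower bound

Sum (2) over $k$. The difference between the means of $\nu^n_T$ and $\nu_T$ is a function of $(Y_0,W)$ plus $\frac1n\sum_k\sigma^n_k\beta^k_T$. The latter is an independent centered Gaussian variable of variance $T\|\sigma^n\|_2^2/n$.

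Shifting a centered Gaussian cannot decrease its mean absolute value, and $\mathcal W$ dominates the difference of the means. This proves (d). ∎

## 5. Proof of Theorem 2

Statement 2 clearly implies statement 3. We show that 1 implies 2, and that 3 fails if 1 fails.

### 5.1 Mollification

Let $u$ be a CDF with quantile function $Q$. Let $\varphi_\varepsilon$ be the $N(0,\varepsilon^2)$ density, and put $u^\varepsilon=u*\varphi_\varepsilon$. For $f\in L^1(0,1)$, define
$$[f](x)=\int_0^1f(\xi)\,\varphi_\varepsilon(x-Q(\xi))\,d\xi,\qquad\rho=[1]=u^\varepsilon_x>0.$$
Define the function $\mathsf M_\varepsilon f$ on $(0,1)$ by $[f]=\rho\cdot(\mathsf M_\varepsilon f)\circ u^\varepsilon$.

A *jump interval* of $u$ is a nonempty interval $(u(x-),u(x))$. Let $\Pi f$ be obtained by replacing $f$ by its average on each jump interval.

**Lemma 5.** For $1\le p<\infty$ and $f\in L^p$, we have $\|\mathsf M_\varepsilon f\|_p\le\|f\|_p$, and $\mathsf M_\varepsilon f\to\Pi f$ in $L^p$ as $\varepsilon\downarrow0$.

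*Proof.* Let $U$ be uniform and $Z$ an independent standard Gaussian, with CDF $\mathcal N$. Put $X=Q(U)$ and $U^\varepsilon=u^\varepsilon(X+\varepsilon Z)$. Then $U^\varepsilon$ is uniform, and Bayes' formula gives
$$(\mathsf M_\varepsilon f)(U^\varepsilon)=\mathbb E[f(U)\mid U^\varepsilon].$$
This proves the norm bound.

By dominated convergence, almost surely,
$$U^\varepsilon\to U^0:=u(X-)+\big(u(X)-u(X-)\big)\mathcal N(Z).$$
Almost surely, either $U^0=U$ or both lie in the same jump interval. So $h=\Pi f$ satisfies $h(U^0)=h(U)$.

All these variables are uniform, so approximating $h$ by continuous functions shows that $h(U^\varepsilon)\to h(U^0)$ in $L^p$. Since $Q$ is constant on jump intervals, $\mathsf M_\varepsilon f=\mathsf M_\varepsilon h$. Therefore
$$\|\mathsf M_\varepsilon f-h\|_p=\big\|\mathbb E[h(U)-h(U^\varepsilon)\mid U^\varepsilon]\big\|_{L^p}\to0.\qquad∎$$

Now let $u$ be the CDF of a weak solution, and use this notation at each time. The nonlinearities in (3) are bounded, so we may test with Gaussians. Since $\int_0^{u(x)}f=\int_0^1f(\xi)1_{\{Q(\xi)\le x\}}d\xi$, we get
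$$du^\varepsilon=\big(-[b]+\tfrac12[a]_x\big)dt-[\gamma]\,dW.\tag{10}$$

For fixed $\varepsilon$, each $[f]$ and its derivatives have deterministic bounds in $L^1(\mathbb R)\cap L^\infty(\mathbb R)$. This justifies the integrations by parts below. It also justifies integrating Itô's formula in space: use the stochastic Fubini theorem on bounded sets, and then dominated convergence.

**Lemma 6.** For every weak solution and almost every $(t,\omega)$, every jump interval of $u(t,\cdot)$ is flat.

*Proof.* Let $E_t=\int u^\varepsilon(1-u^\varepsilon)\,dx$. Then $0\le E_t\le\int|x|\,\nu_t(dx)+\varepsilon$. By (10),
$$dE_t=\Big(\int\big([1][a]-[\gamma]^2\big)dx\Big)dt-\Big(\int(1-2u^\varepsilon)[b]\,dx\Big)dt-\Big(\int(1-2u^\varepsilon)[\gamma]\,dx\Big)dW.$$
The last two spatial integrals are bounded by $\|b\|_1$ and $\|\gamma\|_1$. Hence $\int_0^T\!\int([1][a]-[\gamma]^2)\,dx\,dt$ is bounded in probability as $\varepsilon\downarrow0$.

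On the other hand,
$$\int\big([1][a]-[\gamma]^2\big)dx=\iint\varphi_{\sqrt2\varepsilon}\big(Q(\xi)-Q(\xi')\big)\Big(\sigma(\xi)^2+\tfrac12\big(\gamma(\xi)-\gamma(\xi')\big)^2\Big)d\xi\,d\xi'.$$
The integrand is nonnegative, and $\varphi_{\sqrt2\varepsilon}(0)\to\infty$. So, for almost every $(t,\omega)$, the last bracket vanishes almost everywhere on $\{Q(\xi)=Q(\xi')\}$. This is the claim. ∎

### 5.2 Statement 1 implies statement 2

Let $u_1,u_2$ be weak solutions with the same $W$ and $\mu$. Subscripts indicate which solution is used.

Let $\theta$ be an even, smooth, compactly supported probability density. Let $\eta$ be smooth and even, with $\eta(0)=0$, such that $\eta''/2$ is also a density of this kind. Then $|\eta'|\le1$ and $0\le\eta\le|\cdot|$. Put
$$\Phi_t=\iint\theta(x-y)\,\eta\big(u_1^\varepsilon(t,x)-u_2^\varepsilon(t,y)\big)\,dx\,dy.$$
We have $\Phi_0\le\int|z|\theta(z)\,dz$. We will let $\varepsilon\downarrow0$, then shrink the support of $\eta''$ to $\{0\}$, and finally shrink that of $\theta$.

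Apply Itô's formula with (10). The stochastic integral has integrand bounded by $2\|\gamma\|_1$, so it has mean zero. In the terms containing $a$, integrate by parts along $\partial_x+\partial_y$, which annihilates $\theta(x-y)$. This gives
$$\mathbb E\Phi_t=\Phi_0+\mathbb E\int_0^t(\mathrm I+\mathrm{II})\,dr,\tag{11}$$
where
$$\mathrm I=-\iint\theta\,\eta'\cdot\big([b]_1-[b]_2\big)\,dx\,dy,$$
$$\mathrm{II}=\frac12\iint\theta\,\eta''\cdot\Big(\big([\gamma]_1-[\gamma]_2\big)^2-(\rho_1-\rho_2)\big([a]_1-[a]_2\big)\Big)dx\,dy.$$
Functions with subscript $1$ are evaluated at $x$, and those with subscript $2$ at $y$.

**The term II.** Put $g_i=\mathsf M_{\varepsilon,i}\gamma$ and $s_i=(\mathsf M_{\varepsilon,i}a-g_i^2)^{1/2}$, which is real by Jensen's inequality. With $g_i,s_i$ evaluated at $u_i^\varepsilon$, we have $[\gamma]_i=g_i\rho_i$ and $[a]_i=(s_i^2+g_i^2)\rho_i$. The large bracket in II then equals
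$$\big((s_1-s_2)^2+(g_1-g_2)^2\big)\rho_1\rho_2-(s_1\rho_1-s_2\rho_2)^2.$$
Drop the last square and substitute $\xi=u_1^\varepsilon(x)$, $\xi'=u_2^\varepsilon(y)$:
$$\mathrm{II}\le\frac{\|\theta\|_\infty}2\iint_{(0,1)^2}\eta''(\xi-\xi')\Big(\big(s_1(\xi)-s_2(\xi')\big)^2+\big(g_1(\xi)-g_2(\xi')\big)^2\Big)d\xi\,d\xi'.$$
The right side has a deterministic bound independent of $\varepsilon$.

By Lemma 6, $\Pi_i\gamma=\gamma$ and $\Pi_ia=a$ for almost every $(t,\omega)$. By Lemma 5, $g_i\to\gamma$ in $L^2$ and $s_i^2\to\sigma^2$ in $L^1$. Hence $s_i\to\sigma$ in $L^2$.

So the right side converges to the same expression with $\sigma,\gamma$ in place of $s_i,g_i$. That expression is deterministic. It tends to $0$ as the support of $\eta''$ shrinks, by continuity of translations in $L^2$.

**The term I.** We have $|\mathrm I|\le2\|b\|_1$. With $Q_1^\varepsilon=(u_1^\varepsilon)^{-1}$, the part of I containing $[b]_1$ is
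$$-\int_0^1(\mathsf M_{\varepsilon,1}b)(\xi)\int\theta\big(Q_1^\varepsilon(\xi)-y\big)\,\eta'\big(\xi-u_2^\varepsilon(y)\big)\,dy\,d\xi.$$
The inner integral is bounded by $1$. As $\varepsilon\downarrow0$, we have $Q_1^\varepsilon\to Q_1$ and $u_2^\varepsilon\to u_2$ almost everywhere, and $\mathsf M_{\varepsilon,1}b\to\Pi_1b$ in $L^1$.

Next, $\eta'\to\operatorname{sgn}$, and $\operatorname{sgn}(\xi-u_2(y))=\operatorname{sgn}(Q_2(\xi)-y)$ for almost every $(\xi,y)$. Treating $[b]_2$ symmetrically, we find that the iterated limit of I is
$$\int_0^1\psi(Q_1-Q_2)\,(\Pi_1b-\Pi_2b)\,d\xi,\qquad\psi=\theta*\operatorname{sgn}.\tag{12}$$

The function $\psi$ is bounded and nondecreasing. By Lemma 6 and statement 1, $b$ is a.e. equal to a nonincreasing function on each jump interval of either solution.

On a jump interval of $u_1$, the function $Q_1$ is constant, so $\psi(Q_1-Q_2)$ is nonincreasing. Chebyshev's integral inequality on each such interval gives
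$$\int_0^1\psi(Q_1-Q_2)(\Pi_1b-b)\,d\xi\le0.$$
On a jump interval of $u_2$, the function $\psi(Q_1-Q_2)$ is nondecreasing. In the same way,
$$\int_0^1\psi(Q_1-Q_2)(b-\Pi_2b)\,d\xi\le0.$$
Thus (12) is nonpositive.

**Conclusion.** Use Fatou's lemma on the left of (11) and bounded convergence on the right. We obtain
$$\mathbb E\iint\theta(x-y)\,|u_1(t,x)-u_2(t,y)|\,dx\,dy\le\int|z|\theta(z)\,dz.$$
Translating a CDF by $z$ moves it by $|z|$ in $L^1$. Hence
$$\mathbb E\|u_1(t)-u_2(t)\|_{L^1(\mathbb R)}\le2\int|z|\theta(z)\,dz,$$
which is arbitrarily small. By continuity in time, the two solutions are indistinguishable.

The solution of Theorem 1 is a non-anticipating functional of $W$, so it exists on the space of any given weak solution. Taking it as $u_2$ proves statement 2.

### 5.3 Non-uniqueness when statement 1 fails

Suppose $\mathfrak B$ is not concave on some flat interval. Since $\mathfrak B$ is continuous, that interval contains dyadic points $\xi_1<\xi_2$, with midpoint $\xi_*$, such that $\Lambda b>0$, where
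$$\Lambda f=\int_{\xi_*}^{\xi_2}f-\int_{\xi_1}^{\xi_*}f.$$
For $R>0$, take
$$\mu=\xi_1\delta_{-R}+(\xi_2-\xi_1)\delta_0+(1-\xi_2)\delta_R.$$
We use averaged systems with $n$ a large power of $2$, and put $k_1=n\xi_1$, $k_*=n\xi_*$, $k_2=n\xi_2$.

**A solution that keeps the middle atom.** Let $\tilde b$ be $b$ with its values on $(\xi_1,\xi_2)$ replaced by their average. In the averaged system for $\tilde b$, consider a gap $z_k=Y^{k+1}-Y^k$ with $k_1<k<k_2$. It starts at $0$ and satisfies
$$dz_k=2\,d\ell^k-d\ell^{k-1}-d\ell^{k+1}.$$
Thus $z_k\,dz_k\le0$, and $z_k\equiv0$.

So the limiting quantile function $\tilde Q_t$ is constant on $(\xi_1,\xi_2)$, and its CDF takes no value in that interval. Outside that interval the primitives of $b$ and $\tilde b$ agree. Hence $\tilde\nu$ is also a weak solution for the drift $b$, and $\Lambda\tilde Q_T=0$.

**The solution of Theorem 1 splits this atom.** Choose a bounded $\hat b$ with $\|b-\hat b\|_1\le\Lambda b/4$, and let $Y$ be the averaged system for $\hat b$. In Itô's formula for $\frac12\|Y_t-Y_0\|_2^2$, the reflection term is
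$$-\frac1n\sum_k(Y^{k+1}_0-Y^k_0)\,d\ell^k=-\frac Rn\big(d\ell^{k_1}+d\ell^{k_2}\big).$$
The other finite-variation terms are at most $\big(\|\hat b\|_2\|Y_t-Y_0\|_2+\frac12\|a\|_1\big)dt$. Gronwall's lemma gives
$$\frac1n\,\mathbb E\big(\ell^{k_1}_T+\ell^{k_2}_T\big)\le\frac CR,$$
with $C$ independent of $n$ and $R$.

By flatness, the noise does not contribute to $\Lambda Y_T$, so
$$\Lambda Y_T=T\Lambda\hat b+\frac1n\big(2\ell^{k_*}_T-\ell^{k_1}_T-\ell^{k_2}_T\big).$$
Let $n\to\infty$, and use Theorem 1(b) together with $|\Lambda f|\le\|f\|_1$. The quantile function $Q$ of the solution of Theorem 1 for the drift $b$ satisfies
$$\mathbb E\Lambda Q_T\ge T\Lambda b-2T\|b-\hat b\|_1-C/R\ge\tfrac12T\Lambda b-C/R.$$
This is positive for large $R$. Then $\nu$ and $\tilde\nu$ are weak solutions with the same data and different laws. ∎

## 6. Proof of Theorem 3

### 6.1 A linear estimate

Let $\mathbb V=\{z\in H:z_x\in H\}$. The space $C_c^\infty(\mathbb R)$ is dense in $\mathbb V$. Let $p,q,g$ be bounded progressive random fields with $2q-g^2\ge c^2$, and consider
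$$dz=\big((qz_x+f_1)_x-pz_x-f_0\big)dt-(gz_x+f_2)\,dW-\int_0^1h(t,x,\xi)\,\Xi(dt,d\xi).\tag{13}$$

Since $|\kappa'|\le2\kappa$, the drift operator is bounded from $\mathbb V$ to $\mathbb V^*$ in the triple $\mathbb V\subset H\subset\mathbb V^*$. The equation is coercive:
$$-\int(2q-g^2)z_x^2\,\kappa\,dx-2\int(q\kappa'+p\kappa)\,z\,z_x\,dx\le-\frac{c^2}2\|z_x\|_H^2+C\|z\|_H^2.$$

We use the standard theorem on linear stochastic evolution equations with bounded, progressive, coercive operators ([KR]; [RL, Chapter 3]). It says that, whenever the right side below is finite, (13) has a unique adapted solution in $L^2(\Omega\times[0,T];\mathbb V)$. This solution has continuous paths in $H$ and satisfies
$$\begin{aligned}&\mathbb E\sup_t\|z\|_H^2+\mathbb E\int_0^T\|z_x\|_H^2\,dt\\&\qquad\le C\,\mathbb E\Big[\|z_0\|_H^2+\int_0^T\Big(\sum_{i=0}^2\|f_i\|_H^2+\int_0^1\|h\|_H^2\,d\xi\Big)dt\Big].\end{aligned}\tag{14}$$
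The constant depends only on $T$, $c$ and the bounds on $p,q,g$. In particular, (4) is well posed.

### 6.2 Proof of (a)

Assume $\mathbb E\|V^n_0\|_H^2<\infty$, since otherwise there is nothing to prove. The statement depends only on the law of $(\nu^n,W)$. We may therefore take
$$\beta^k_t=\sqrt n\;\Xi\big([0,t]\times((k-1)/n,k/n]\big).$$

For a bounded Borel function $f$ on $[0,1]$, put
$$f^{(n)}(t,x)=\int_0^1f\big(u+\lambda(u^n-u)\big)\,d\lambda.$$
Then $\sqrt n\,(\mathfrak B(u^n)-\mathfrak B(u))=b^{(n)}V^n_x$, and similarly for $A$ and $G$.

Subtract (9) from (8) and multiply by $\sqrt n$. This shows that $V^n$ satisfies (13) with
$$p=b^{(n)},\qquad q=\tfrac12a^{(n)},\qquad g=\gamma^{(n)},\qquad h=\sigma^n(\xi)1_{\{\xi\le u^n\}},$$
$$(f_0,f_1,f_2)=\sqrt n\,\big(\mathfrak B_n-\mathfrak B,\;A_n-A,\;G_n-G\big)(u^n).$$
Jensen's inequality gives the required coercivity:
$$2q-g^2=(\sigma^2)^{(n)}+(\gamma^2)^{(n)}-(\gamma^{(n)})^2\ge c^2.$$

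We check that $V^n\in L^2(\Omega\times[0,T];\mathbb V)$. Clearly $|V^n_x|\le\sqrt n$. For a fixed test function $f$ of integral $1$, it follows that
$$|V^n(t,x)|\le|\langle V^n_t,f\rangle|+C\sqrt n\,(1+|x|).$$
By (8) and (9), $\langle V^n_t,f\rangle$ is bounded in $L^2(\Omega)$, uniformly in $t$. Also $1+|x|\in H$.

So (14) applies to $V^n$. Since $|f_i|\le\sqrt n\,\delta_n$ and $\int_0^1\|h\|_H^2\,d\xi\le C\|\sigma^n\|_2^2$, part (a) follows.

### 6.3 Proof of (b)

By Skorokhod's representation theorem and the convergence of second moments, we can realize the initial data so that $V^n_0\to V_0$ in $L^2(\Omega;H)$. This also realizes the initial vectors, since $V^n_0$ determines $Y_0$. Drive all the systems, and (4), by a single independent pair $(W,\Xi)$ as above.

By (a), $u^n\to u$ in measure for $\mathbb P\otimes dt\otimes\kappa\,dx$. By continuity of the coefficients,
$$b^{(n)}\to b(u),\qquad a^{(n)}\to a(u),\qquad\gamma^{(n)}\to\gamma(u)$$
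boundedly and in measure.

The difference $V^n-V$ solves (13) with the same $p,q,g$ as $V^n$. Its terms $f_0,f_1,f_2$ are those of $V^n$ plus, respectively,
$$\big(b^{(n)}-b(u)\big)V_x,\qquad\tfrac12\big(a^{(n)}-a(u)\big)V_x,\qquad\big(\gamma^{(n)}-\gamma(u)\big)V_x.$$
Its noise coefficient is $h=\sigma^n(\xi)1_{\{\xi\le u^n\}}-\sigma(\xi)1_{\{\xi\le u\}}$.

All of these tend to zero in the norms of (14). This follows from $\sqrt n\,\delta_n\to0$, from $\sigma^n\to\sigma$ in $L^2$, and from dominated convergence, since $V_x$ is square integrable. Therefore
$$\mathbb E\sup_t\|V^n-V\|_H^2+\mathbb E\int_0^T\big\|\sqrt n(u^n-u)-V_x\big\|_H^2\,dt\to0.$$
This implies the stated convergence in law.

Finally, suppose $V_0$ is centered Gaussian. Solve (4) with the same $W$ and independent copies of $(V_0,\Xi)$. The solutions $V^{[1]},V^{[2]},\dots$ are conditionally i.i.d. given $W$, with finite conditional second moments.

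By linearity and uniqueness, $m^{-1/2}\sum_{j\le m}V^{[j]}$ has the same conditional law as $V$, for every $m$. This forces the conditional mean to vanish. The classical central limit theorem, applied to finite-dimensional projections, then shows that the conditional law is Gaussian. ∎

## References

[BP] R. Bass, É. Pardoux, *Uniqueness for diffusions with piecewise constant coefficients*, Probab. Theory Related Fields 76 (1987).

[BJ] O. Bencheikh, B. Jourdain, *Weak and strong error analysis for mean-field rank-based particle approximations of one dimensional viscous scalar conservation laws*, arXiv:1910.11237.

[Br] Y. Brenier, *$L^2$ formulation of multidimensional scalar conservation laws*, Arch. Ration. Mech. Anal. 193 (2009).

[C] R. A. Crowell, *A new approach to stochastic McKean–Vlasov limits with low-regularity coefficients*, arXiv:2504.11228.

[GS] B. Gess, P. E. Souganidis, *Stochastic non-isotropic degenerate parabolic–hyperbolic equations*, Stochastic Process. Appl. 127 (2017).

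[JR] B. Jourdain, J. Reygner, *Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation*, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013).

[KSa] P. Kolli, A. Sarantsev, *Large rank-based models with common noise*, Statist. Probab. Lett. 151 (2019).

[KSh] P. Kolli, M. Shkolnikov, *SPDE limit of the global fluctuations in rank-based models*, Ann. Probab. 46 (2018).

[K] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR Sb. 10 (1970).

[KR] N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981).

[M] P. Massart, *The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality*, Ann. Probab. 18 (1990).

[RL] B. L. Rozovsky, S. V. Lototsky, *Stochastic Evolution Systems*, 2nd ed., Springer, 2018.

[SY] M. Shkolnikov, L. C. Yeung, *From rank-based models with common noise to pathwise entropy solutions of SPDEs*, arXiv:2406.07286.

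[T] H. Tanaka, *Stochastic differential equations with reflecting boundary condition in convex regions*, Hiroshima Math. J. 9 (1979).
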